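\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\T}{\otimes}
\newcommand{\p}{\partial}
\let\al\alpha \let\bt\beta \let\gm\gamma \let\dl\delta
\let\eps\varepsilon \let\la\lambda \let\om\omega
\let\Om\Omega \let\Si\Sigma

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Compatibility of Dynamical and KZ Equations]
{A Short Proof of the Compatibility of Dynamical and
Trigonometric KZ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

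\begin{document}

\begin{abstract}
Tarasov and Varchenko attached to a simple Lie algebra $\g$ a system of
difference equations in the Cartan parameter of the trigonometric KZ
equations. We give an elementary proof, uniform in $\g$, that the two
systems are compatible. It rests on one identity for $sl_2$ and the
Poincar\'e--Birkhoff--Witt theorem.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A solution of the trigonometric KZ equations for a simple Lie algebra $\g$
is a function of points $z_1,\dots,z_n$ and of an element $\la$ of the
Cartan subalgebra. The dynamical difference equations of Tarasov and
Varchenko \cite{TV} prescribe how the function changes under lattice shifts
of $\la$. We give a short proof that the two systems are compatible.

In \cite{TV} compatibility is proved for $\g$ not of type $E_8,F_4,G_2$.
The difference operators are products of factors labeled by affine roots.
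Yang--Baxter relations for the factors are obtained from intertwining
operators and singular vectors of Verma modules. Cherednik's theory of affine
R-matrices \cite{Ch} then shows that the difference operators commute.
Commutation with the KZ operators is derived from fusion matrices and the
equation of \cite{ABRR}, and a minuscule weight is used to reach the affine
simple root. Etingof and Varchenko \cite{EV} removed the restriction on $\g$
by developing the Verma module construction for affine Lie algebras. They
also treated the qKZ equations, which we do not consider.

Thus the theorem below is known, and our contribution is its proof.
To every alcove we assign a version of the KZ operators. The factor labeled
by a wall intertwines the versions on the two sides of the wall: after the
origin is moved to a generic point of the wall, this is an identity for
$sl_2$. Hence the difference operators commute with the KZ operators. They
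commute with each other because two products of positive factors which
intertwine the same KZ operators are equal. To see this one looks at the
leading term of their difference as $\la\to\infty$.

We use no Verma modules, fusion matrices or minuscule weights, and the
Yang--Baxter relations are a consequence of the argument rather than a step
in it. The tools are finite dimensional representations of $sl_2$, the
Chu--Vandermonde sum, the PBW theorem, and the description of reduced words
by alcoves. As in \cite{TV}, we quote the classical fact that the KZ operators
commute among themselves.

Several ideas are borrowed. The KZ operators of an alcove are the Weyl group
transforms of \cite[Section 4.4]{TV}, written explicitly. The shift of the
origin is the lattice action of \cite{TV}, extended to real vectors; it
produces R-matrices built from a grading of $\g$, as in \cite{BD}. Okounkov
and Smirnov \cite{OS} write the difference operators of quiver varieties as
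products over the walls crossed by a path, and determine them from their
commutation with the qKZ operators. This is the closest precedent known to us
for the plan of the proof. The $sl_2$ calculation follows the method of
\cite{KRS} for finding the eigenvalues of the rational R-matrix. The
symmetrization in Lemma \ref{unique} is the usual way to show that tensor
products of evaluation modules separate the elements of the enveloping
algebra of a loop algebra.

Section 2 fixes the notation and proves the identity for $sl_2$.
Section 3 recalls the dynamical equations, states the theorem and proves it.

\section{KZ Operators and Operators $\B^\al$}

\subsection{Preliminaries}
Our notation is close to that of \cite{TV}. Throughout, $\g$ is a complex
simple Lie algebra, $\h$ is a Cartan subalgebra, $\Si\supset\Si_+$ are the
sets of roots and positive roots, and $\al_1,\dots,\al_r$ are the simple
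roots. A nondegenerate invariant form $(\,,\,)$ identifies $\h$ with $\h^*$.
The dual fundamental weights $\om_i^\vee$ are given by
$(\om_i^\vee,\al_j)=\dl_{ij}$. They span a lattice $P^\vee$ and a real vector
space $\h_\R$.

Normalize root vectors by $(e_\al,e_{-\al})=1$. For $\al\in\Si$, the elements
\[
H_\al=\al^\vee=\frac{2\al}{(\al,\al)},\qquad
E_\al=\frac{2e_\al}{(\al,\al)},\qquad F_\al=e_{-\al}
\]
are standard generators of a subalgebra $sl_2(\al)\subset\g$. Take an
orthonormal basis $x_1,\dots,x_r$ of $\h$ and put
\[
\Om_\h=\sum_{i=1}^r x_i\T x_i,\qquad
\Om=\Om_\h+\sum_{\bt\in\Si}e_\bt\T e_{-\bt}.
\]
The tensor $\Om$ is $\g$-invariant.

\subsection{The Trigonometric KZ Equations}
Fix $\kappa\in\C$ and finite dimensional $\g$-modules $V_1,\dots,V_n$, and
put $V=V_1\T\dots\T V_n$. Superscripts in parentheses show the factors in
which an operator acts. The KZ equations are $\nabla_j(\la)u=0$,
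$j=1,\dots,n$, where
\begin{gather}
\nabla_j(\la)=\kappa z_j\frac{\p}{\p z_j}
-\sum_{k\ne j}r(z_j/z_k)^{(j,k)}-\la^{(j)},\label{KZ}\\
r(z)=\frac1{z-1}\Bigl(\frac{z+1}2\,\Om_\h+
\sum_{\bt\in\Si_+}(z\,e_\bt\T e_{-\bt}+e_{-\bt}\T e_\bt)\Bigr).\notag
\end{gather}
The unknown $u(z,\la)\in V$ depends on $\la\in\h$ and on a point
$z=(z_1,\dots,z_n)$ of the universal cover of $(\C^*)^n$. One has
$[\nabla_j(\la),\nabla_k(\la)]=0$, see \cite{EFK}.

For $y\in\h_\R$ write $z^y=\prod_k z_k^{y^{(k)}}$. If $X(\la)$ is an
$\End(V)$-valued function of $z$, or a differential operator in $z$, put
\[
(T_yX)(\la)=z^y\,X(\la-\kappa y)\,z^{-y}.
\]
The maps $T_y$ respect products, and $T_yT_{y'}=T_{y+y'}$.

\subsection{An Identity for $sl_2$}
Let $H,E,F$ be the standard generators of $sl_2$. On a finite dimensional
module the sum
\begin{equation}\label{B}
B(t)=\sum_{k\ge0}\frac{F^kE^k}{k!}\,\prod_{i=1}^k\frac1{t-H/2-i}
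\end{equation}
terminates and is a rational function of $t$. For $\al\in\Si$, let
$\B^\al(\la)\in\End(V)$ be the operator $B((\la,\al^\vee))$ for the diagonal
action of $sl_2(\al)$. It is called $\B^\al_V(\la)$ in
\cite[Section 2.7]{TV}.

\begin{lemma}\label{sl2}
On a tensor product of finite dimensional $sl_2$-modules put
$D_j=\sum_{k\ne j}(E^{(j)}F^{(k)}-F^{(j)}E^{(k)})$. Then
\begin{equation}\label{rank1}
B(t)\,(tH^{(j)}+D_j)=(tH^{(j)}-D_j)\,B(t).
\end{equation}
\end{lemma}

\begin{proof}
All the operators preserve weights, so we work on the subspace where $H=2h$.
Let $U_s$ be its intersection with the isotypic component of highest weight
$2s$. Write $(a)_k=a(a+1)\cdots(a+k-1)$. On $U_s$ we have
$F^kE^k=(-1)^k(h-s)_k(h+s+1)_k$. By the Chu--Vandermonde formula, $B(t)$ acts
on $U_s$ as the scalar
\[
b_s=\sum_{k=0}^{s-h}\frac{(h-s)_k\,(h+s+1)_k}{k!\,(h+1-t)_k}
=\frac{(-t-s)_{s-h}}{(h+1-t)_{s-h}}
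=\prod_{i=1}^{s-h}\frac{t+h+i}{t-h-i}\,,
\]
in agreement with \cite[Section 2.5]{TV}. Thus
\begin{equation}\label{rec}
(t-s-1)\,b_{s+1}=(t+s+1)\,b_s.
\end{equation}

The operators $H^{(j)},E^{(j)},F^{(j)}$ transform by the adjoint
representation. By the Clebsch--Gordan rule, the block $U_s\to U_{s'}$ of
$H^{(j)}$ vanishes unless $s'$ is $s$, $s+1$ or $s-1$. Next,
\[
D_j=\tfrac12\,[H^{(j)},FE],\qquad FE|_{U_s}=s(s+1)-h(h+1).
\]
So each block of $D_j$ is a multiple of the same block of $H^{(j)}$, and in
the three cases the factor is $\dl=0$, $-s-1$, $s$. For such a block
\eqref{rank1} follows from $b_{s'}(t+\dl)=(t-\dl)\,b_s$. This is trivial for
$s'=s$, and is an instance of \eqref{rec} for $s'=s\pm1$.
\end{proof}

\section{Dynamical Difference Equations}

\subsection{Affine Roots and Galleries, \cite[Chapter 4]{H}}\label{alcoves}
We regard an affine root $\tilde\al=[\al,m]$, $\al\in\Si$, $m\in\Z$, as the
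function $x\mapsto(\al,x)+m$ on $\h_\R$. Its zero set is a wall. The walls cut
$\h_\R$ into open alcoves, and two alcoves are adjacent if exactly one wall
separates them. The fundamental alcove is
\[
C=\{x\in\h_\R\mid 0<(\al,x)<1\ \text{for all}\ \al\in\Si_+\}.
\]

A {\it gallery} $\gm$ from $A_0$ to $A_l$ is a sequence of alcoves
$A_0,\dots,A_l$ in which consecutive terms are adjacent. Its $k$-th root
$\tilde\al^k=[\al^k,m_k]$ is the affine root which is positive on $A_{k-1}$
and negative on $A_k$. We call $\gm$ {\it positive} if all $\al^k$ lie in
$\Si_+$. Concatenations and $P^\vee$-translates of positive galleries are
positive.

Let $\W^b$ be the group generated by the Weyl group $\W$ and the translations
$t_\om:x\mapsto x+\om$, $\om\in P^\vee$. Let $s_0,\dots,s_r$ be the
reflections in the walls of $C$, and $\al_0,\dots,\al_r$ the corresponding
affine roots positive on $C$. A reduced presentation of $w\in\W^b$ is an
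expression $w=\pi s_{i_l}\cdots s_{i_1}$ with $\pi C=C$ and $l$ minimal.
It gives a gallery $A_k=s_{i_1}\cdots s_{i_k}C$ from $C$ to $w^{-1}C$, with
roots $\tilde\al^k=s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})$. These are exactly
the affine roots which are positive on $C$ and negative on $w^{-1}C$.

Choose a reduced presentation of $t_{\om_i^\vee}$ and denote its gallery by
$\gm_i$. It leads from $C$ to $C-\om_i^\vee$. Its roots therefore satisfy
$(\al^k,\om_i^\vee)>0$, so $\gm_i$ is positive.

\subsection{Statement of Results}
For an affine root $[\al,m]$ and a point $y$ of its wall put
\[
G^{[\al,m]}=T_y\,\B^\al.
\]
This operator does not depend on $y$, since it is the sum \eqref{B} with
\begin{equation}\label{explicit}
\begin{gathered}
t=(\la,\al^\vee)+\frac{2\kappa m}{(\al,\al)},\qquad H=\sum_kH_\al^{(k)},\\
E=\sum_k z_k^{-m}E_\al^{(k)},\qquad F=\sum_k z_k^{m}F_\al^{(k)}.
\end{gathered}
\end{equation}
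For a gallery $\gm$ with roots $\tilde\al^1,\dots,\tilde\al^l$ put
$G_\gm=G^{\tilde\al^l}\cdots G^{\tilde\al^1}$. Since $T_\om T_y=T_{y+\om}$,
we have
\begin{equation}\label{shiftG}
T_\om G_\gm=G_{\gm+\om},\qquad \om\in P^\vee.
\end{equation}

The {\it dynamical difference equations} of \cite[Section 4.3]{TV} are
\begin{equation}\label{dyn}
u(z,\la+\kappa\om_i^\vee)=K_i(\la)\,u(z,\la),\qquad
K_i(\la)=z^{\om_i^\vee}G_{\gm_i}(\la),
\end{equation}
$i=1,\dots,r$. In that paper $G_{\gm_i}$ is written as
$\tilde G^V_{t_{\om_i^\vee}}$.

\medskip
{\bf Example.} For $\g=sl_3$ we get
$K_1=z^{\om_1^\vee}\B^{\al_1+\al_2}\B^{\al_1}$ and
$K_2=z^{\om_2^\vee}\B^{\al_1+\al_2}\B^{\al_2}$.

\begin{thm}\label{main}
For every simple Lie algebra $\g$, the operators $K_i$ are independent of the
chosen reduced presentations, and the KZ equations and equations \eqref{dyn}
are compatible. That is, for $i,k=1,\dots,r$ and $j=1,\dots,n$,
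\begin{align}
\nabla_j(\la+\kappa\om_i^\vee)\,K_i(\la)&=K_i(\la)\,\nabla_j(\la),
\label{KZ-K}\\
K_i(\la+\kappa\om_k^\vee)\,K_k(\la)&=K_k(\la+\kappa\om_i^\vee)\,K_i(\la).
\label{K-K}
\end{align}
\end{thm}

We prove two lemmas and then deduce the Theorem in Section \ref{proof}.

\subsection{Crossing a Wall}
For an alcove $A$ take any $x\in A$ and put
\[
r_A(z)=\frac1{z-1}\Bigl(\frac{z+1}2\,\Om_\h+
\sum_{\bt\in\Si}z^{\lceil(\bt,x)\rceil}\,e_\bt\T e_{-\bt}\Bigr),
\]
where $\lceil a\rceil$ is the least integer $\ge a$. Define $\nabla_j^A$ by
\eqref{KZ} with $r_A$ in place of $r$. Then $\nabla_j^C=\nabla_j$.

The expression $\kappa z_j\,\p/\p z_j-\la^{(j)}$ is fixed by $T_y$. Hence the
only effect of $T_y$ on $\nabla_j^A$ is to add $(\bt,y)$ to each exponent
$\lceil(\bt,x)\rceil$. In particular,
\begin{equation}\label{shiftKZ}
T_\om\nabla_j^A=\nabla_j^{A+\om},\qquad\om\in P^\vee.
\end{equation}

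\begin{lemma}\label{wall}
If $\gm$ is a gallery from $A$ to $A'$, then
$G_\gm\nabla_j^A=\nabla_j^{A'}G_\gm$.
\end{lemma}

\begin{proof}
We may assume that $\gm$ has one step, with root $[\al,m]$. Choose a point $y$
of the common face of $A$ and $A'$ which lies on no other wall. Then
$(\al,y)=-m$, and $(\bt,y)\notin\Z$ for $\bt\ne\pm\al$. Apply $T_{-y}$ to the
required identity. The operator $G_\gm$ becomes $\B^\al(\la)$, and the
exponents in the R-matrices become $\lceil(\bt,x)\rceil-(\bt,y)$. For
$\bt\ne\pm\al$ this number is $\lceil(\bt,y)\rceil-(\bt,y)$ for both alcoves.
For $\bt=\al,-\al$ the exponents are $1,0$ for $A$ and $0,1$ for $A'$.

For $0\le c<1$ let $\g_{(c)}$ be the sum of the eigenspaces of $\ad y$ with
eigenvalues in $-c+\Z$. It is an $sl_2(\al)$-submodule of $\g$, because
$(\al,y)\in\Z$. Hence the component $\Om_{(c)}$ of $\Om$ in $\g_{(c)}\T\g$ is
$sl_2(\al)$-invariant. Note that
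$\Om_{(0)}=\Om_\h+e_\al\T e_{-\al}+e_{-\al}\T e_\al$. So the two transformed
R-matrices are $S(z)\pm\frac12(e_\al\T e_{-\al}-e_{-\al}\T e_\al)$, with the
upper sign for $A$, where
\[
S(z)=\frac{z+1}{2(z-1)}\,\Om_{(0)}+\sum_{0<c<1}\frac{z^c}{z-1}\,\Om_{(c)}.
\]
Put $t=(\la,\al^\vee)$ and $\la'=\la-t\al/2$, so that $(\la',\al)=0$. The
two transformed KZ operators are
\[
\Bigl(\kappa z_j\frac\p{\p z_j}-\sum_{k\ne j}S(z_j/z_k)^{(j,k)}
-(\la')^{(j)}\Bigr)-\frac{(\al,\al)}4\,\bigl(tH_\al^{(j)}\pm D_j\bigr),
\]
where $D_j$ is formed from $E_\al$ and $F_\al$. The first bracket commutes with
the diagonal action of $sl_2(\al)$, hence with $\B^\al(\la)$. Lemma \ref{sl2}
gives the required identity for the second.
\end{proof}

\subsection{Independence of the Gallery}

\begin{lemma}\label{unique}
If $\gm$ and $\gm'$ are positive galleries from $A$ to $A'$, then
$G_\gm=G_{\gm'}$.
\end{lemma}

\begin{proof}
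We treat all $n$ and all $V$ at once. Take $\mu\in\h$ with $(\bt,\mu)\ne0$ for
all $\bt\in\Si$, and put $\la=\mu/\eps$. The operator $X=G_\gm-G_{\gm'}$ is
rational in $\la$. So it suffices to show that, for each such $\mu$, its
expansion in powers of $\eps$ is zero.

Let $L\g=\g[\zeta,\zeta^{-1}]$, and let
\[
\ev:U(L\g)\to\End(V)[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad
a\zeta^p\mapsto\sum_kz_k^p\,a^{(k)},
\]
be the evaluation homomorphism. Let $L\n_+\subset L\g$ be the subalgebra
spanned by the $e_\bt\zeta^p$ with $\bt\in\Si_+$, and let $I$ be the left
ideal $U(L\g)\,L\n_+$. Under the substitution \eqref{explicit}, the $k$-th
term of \eqref{B} is $\eps^k$ times a power series in $\eps$ with coefficients
in $\C[H]\,F^kE^k$. Thus for $\al\in\Si_+$ the expansion of $G^{[\al,m]}$ is
the image under $\ev$ of a series in $1+I[[\eps]]$ which does not depend on $n$
or $V$. The set $1+I[[\eps]]$ is closed under multiplication. Hence
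$X=\ev(\hat X)$ for a series $\hat X\in I[[\eps]]$ independent of $n$ and $V$.

Suppose that $\hat X=\eps^NY+O(\eps^{N+1})$ with $0\ne Y\in I$. By Lemma
\ref{wall}, $X\nabla_j^A=\nabla_j^{A'}X$. Each of the two KZ operators is
$-\mu^{(j)}/\eps$ plus an operator independent of $\eps$. Comparing the
coefficients of $\eps^{N-1}$ we get
\begin{equation}\label{lead}
[\mu^{(j)},\ev(Y)]=0\qquad\text{for all $n$, $V$ and $j$.}
\end{equation}

Order the basis $\{x_i\zeta^p,\,e_\bt\zeta^p\}$ of $L\g$ so that the elements
of $L\n_+$ come last. By the PBW theorem, $Y$ is a linear combination of
ordered monomials, each ending with an element of $L\n_+$. Among those which
occur in $Y$, pick one of maximal length, $a_1\cdots a_d$. Then $d\ge1$ and
$a_d=e_\bt\zeta^p$ for some $\bt\in\Si_+$ and $p\in\Z$.

Take $n=d$ and $V_1=\dots=V_d=\g$. By complete reducibility there is a map of
$\g$-modules $\pr:\End(\g)\to\g$ with $\pr(\ad a)=a$ and $\pr(1)=0$. Consider
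\[
\sigma=\pr^{\T d}\circ\ev:\ U(L\g)\to
\g^{\T d}[z_1^{\pm1},\dots,z_d^{\pm1}]=(L\g)^{\T d}.
\]
When $\ev$ of a monomial is multiplied out, $\pr^{\T d}$ kills every term
which leaves some tensor factor untouched. So $\sigma$ kills the monomials of
length less than $d$, and sends a monomial of length $d$ to the sum of the
tensor products of its factors in all $d!$ orders. Distinct ordered monomials
give disjoint sets of basis tensors. It follows that $a_1\T\dots\T a_d$ occurs
in $\sigma(Y)$ with a nonzero coefficient.

The operator $(\ad\mu)^{(d)}$ is diagonal in the basis of tensors, and its
eigenvalue on $a_1\T\dots\T a_d$ is $(\bt,\mu)\ne0$. But
$(\ad\mu)^{(d)}\sigma(Y)=0$ by \eqref{lead}. This contradiction shows that
$\hat X=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
By Lemma \ref{unique}, all choices of $\gm_i$ give the same $K_i$.
By Lemma \ref{wall} and \eqref{shiftKZ},
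\[
G_{\gm_i}\nabla_j(\la)=\nabla_j^{C-\om_i^\vee}(\la)\,G_{\gm_i}
=z^{-\om_i^\vee}\,\nabla_j(\la+\kappa\om_i^\vee)\,z^{\om_i^\vee}G_{\gm_i},
\]
which is \eqref{KZ-K}. By \eqref{shiftG},
\[
K_i(\la+\kappa\om_k^\vee)\,K_k(\la)
=z^{\om_i^\vee+\om_k^\vee}\,G_{\gm_i-\om_k^\vee}\,G_{\gm_k}.
\]
The gallery $\gm_k$ followed by $\gm_i-\om_k^\vee$ is positive and leads from
$C$ to $C-\om_i^\vee-\om_k^\vee$. The same is true with $i$ and $k$ exchanged.
Now Lemma \ref{unique} gives \eqref{K-K}. \qed

\subsection{Further Consequences}
The two lemmas also give the more general theorem of \cite[Section 4.4]{TV},
again for every $\g$.

\begin{corollary}
Let $w\in\W^b$, and let $G_w=G_\gm$, where $\gm$ is the gallery of a reduced
presentation of $w$. Then $G_w$ depends only on $w$, and
$G_w\nabla_j=\nabla_j^{w^{-1}C}G_w$.
\end{corollary}

\begin{proof}
The second claim is a case of Lemma \ref{wall}. For the first, choose $x\in C$
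and $x'\in w^{-1}C$ with $x-x'$ orthogonal to no root. For every reduced
presentation, the roots $\al^k$ lie in the positive system
$\{\al\mid(\al,x-x')>0\}$. The definitions of $G_\gm$ and $\nabla^A_j$ do not
involve $\Si_+$, so Lemma \ref{unique} applies to this positive system too.
\end{proof}

The operator $\nabla_j^{w^{-1}C}$ is the operator ${}^{w^{-1}}\nabla_j$ of
\cite{TV}, by \eqref{shiftKZ} and because $v(r_A)=r_{vA}$ for $v\in\W$. Applied
to the two sides of a braid relation, the first claim gives the Yang--Baxter
relations, for instance
$\B^{\al_1}\B^{\al_1+\al_2}\B^{\al_2}=\B^{\al_2}\B^{\al_1+\al_2}\B^{\al_1}$
for $sl_3$.

\medskip
{\bf Remark.} Theorem \ref{main} remains true if $V_1,\dots,V_n$ are highest
weight modules. Indeed, for a positive gallery $G_\gm$ is still rational in
$\la$ on each weight subspace. For such galleries, expand the difference of
the two sides of Lemma \ref{wall} or \ref{unique} at $\la=\mu/\eps$. Each
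coefficient comes from an element of $(U\g)^{\T n}\T\C(z_1,\dots,z_n)$ which
acts by zero whenever all $V_k$ are finite dimensional. This element is zero,
since finite dimensional representations separate the elements of an
enveloping algebra \cite[Theorem 2.5.7]{D}. So Section \ref{proof} applies
without change.

\end{document}
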